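\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Int}{int}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\KK}{\mathbb K}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title[Theta reciprocity for arbitrary LP algebras]{Theta Reciprocity for Arbitrary Laurent Phenomenon Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13F60, 14J33; Secondary 14G22, 14M25}
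\keywords{Laurent phenomenon algebra, theta function, reciprocity, Newton polytope, non-archimedean disk, dual complex}

\begin{abstract}
Fei proved that the smallest Newton polytopes in an upper Laurent phenomenon algebra are reciprocal to the theta functions of its mirror, provided that the spectrum is smooth, the seed has a polynomial corner and the ordering weight is positive. We remove all three hypotheses. In characteristic zero, reciprocity holds for every seed, every separating weight and every least exponent. The algebra may be singular and need not be finitely generated. In any characteristic, reciprocity holds in the interior of the cone of least exponents, and each extremal theta coefficient counts exactly one disk.

We also prove a version for every projective log canonical Calabi--Yau pair of index one with maximal boundary in characteristic zero. Its interior need not be smooth or affine, and need not contain a torus.
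\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The \emph{Laurent phenomenon algebras} (LP algebras) of Lam and Pylyavskyy~\cite{LP} extend the cluster algebras of Fomin and Zelevinsky~\cite{FZ} to exchange polynomials with any number of terms. The \emph{upper algebra} $\cU$ consists of the functions that are Laurent in every seed. Fix a seed, with character lattice $M$ and dual lattice $L$, and order $M$ by a weight $\omega$ with rationally independent coordinates. Fei showed that the elements of $\cU$ with a given least exponent $a$ have a smallest Newton polytope $Q_a$~\cite[Theorem~2.1]{Fei}.

Can $Q_a$ be recovered from curves? For $p\in L$, the theta function $\Theta_p$ of Keel and Yu~\cite{KY} is a generating series, in dual coordinates $z$, for disks with contact order $p$ whose boundary maps to $\omega$. Write $\nu^z_a(\Theta_p)$ for the least $a$-weight of its terms. \emph{Reciprocity} is the identity
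\begin{equation}\label{eq:intro}
\nu^z_a(\Theta_p)=\min_{b\in Q_a}\langle b,p\rangle .
\end{equation}
For example, take one irreducible exchange $x_1x_1'=F(x_2,x_3)$ with $F(0,0)=1$, in characteristic zero, and a positive weight $\omega$. If $-h$ is the least $p$-weight of $F$, then $\Theta_p=z^p(1+z_1)^h$. At $a=(-1,0,0)$ both sides equal $-p_1-h$, even if the curve $F=0$ is singular.

Fei proves~\eqref{eq:intro} in characteristic zero under three hypotheses~\cite[Theorem~6.1]{Fei}. The variety $\Spec\cU$ is smooth, $\omega$ is positive, and the seed has a \emph{polynomial corner}: up to coefficient units, the exchanges are polynomials with nonzero constant terms. These conditions force $\cU$ to be finitely generated and every $a\in M$ to be a least exponent. If the last two are replaced by the existence of a least exponent negative in all mutable coordinates, he obtains one inequality and several tests for equality~\cite[Theorem~5.4 and \S8.3]{Fei}.

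\subsection*{Reciprocity for every seed}
The equations for the disks make sense for arbitrary exchange polynomials. In characteristic zero they define series $\Theta_p$ with nonnegative integral coefficients, and these are the Keel--Yu series whenever $\Spec\cU$ is a smooth variety (Proposition~\ref{prop:count}).

Our main result, Theorem~\ref{thm:main}, is that \emph{in characteristic zero, \eqref{eq:intro} holds for every seed, every separating weight, every least exponent $a$ and every $p\in L$}. Neither smoothness nor finite generation is assumed, and $\Theta_p$ may be an infinite series.

In any characteristic we prove~\eqref{eq:intro} when $a$ is interior to the cone $\cC$ spanned by the least exponents. This covers all labels in each of Fei's charts. We also determine the extremal coefficients: for general $a\in\cC$, the term of $\Theta_p$ of least $a$-weight counts exactly one disk. In particular, in Fei's charts every vertex of the Newton polytope of $\Theta_p$ has coefficient one (Corollary~\ref{cor:vertex}). He proves this for vertices exposed by a function whose nonvanishing locus is a torus~\cite[Corollary~8.3.1]{Fei}.

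The seed itself can be dispensed with. Let $(Y,E)$ be a projective log canonical pair with $K_Y+E\sim0$ and maximal boundary, and let $U$ be the smooth locus of $Y\setminus E$. For an integral log canonical place $p$, a log canonical place $\omega$ of maximal rank, and $0\ne f\in\cO(U)$, Theorem~\ref{thm:pairs} gives
\[ \max\{p(g):g\in\cO(U),\ \omega(g)=\omega(f)\}=p(f)+\min_\phi\#\{\text{zeros of $f$ on $\phi$}\}, \]
where $\phi$ runs over the punctured analytic disks in $U$ from $p$ to $\omega$.

We do not treat boundary labels in positive characteristic. We also make no claim about products of the $\Theta_p$ outside the setting of~\cite{KY}, or about the second mirror.

\subsection*{Earlier work and the method}
Theta reciprocity was conjectured for cluster varieties by Gross, Hacking, Keel and Kontsevich~\cite[Remark~9.11]{GHKK}, and for affine log Calabi--Yau varieties by Keel, White and Yu~\cite{KWY}. Mandel proved it for surfaces~\cite{Mandel}. Cheung, Magee, Mandel and Muller proved it for cluster scattering diagrams when both sides are finite~\cite[Theorem~1.1]{CMMM}. Their theorem compares a cluster seed with a dual seed, which is not available for general exchanges. On the side of regular functions, Blum and Liu construct valuatively independent bases for Calabi--Yau pairs~\cite{BL}.

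From Fei we take the idea of using functions with smallest Newton polytopes as coordinates~\cite[\S6]{Fei}. We expand every regular function in these coordinates. This produces a family of disks directly, and a contraction argument selects the unique member that is counted by $\Theta_p$. The construction handles the interior of $\cC$.

A boundary label needs a different argument. The right side of~\eqref{eq:intro} is a concave transform in the sense of Okounkov bodies, and such functions can be discontinuous on the boundary~\cite{KMS}. Excluding a jump at $a$ resembles an abundance statement for the zero divisor of a function on $Q_a$. Log abundance has been announced in~\cite{OAI}, but we do not use it. We show that a jump would give an extra top cycle in a dual complex, and hence, by Hodge theory, a function with a smaller Newton polytope. The cycle comes from a Bochner formula in the style of Garland~\cite{Garland}, with local inequalities supplied by the Hodge index theorem and Pr\'ekopa's theorem~\cite{Prekopa}. Our induction over strata is a combinatorial analogue of the use of harmonic representatives by Chan, Choi and Matsumura~\cite{CCM}.

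\section{Upper algebras and their smallest Newton polytopes}\label{sec:upper}

\subsection{The first star}

Let $k$ be a field, let $e_1,\ldots,e_n$ be the standard basis of $M=\mathbb Z^n$, and write $x_j=x^{e_j}$ and $T=\Spec k[M]$. The variables $x_1,\ldots,x_r$ are mutable and the others are frozen. For $1\le i\le r$ choose any nonzero
\[ F_i\in k[x_1,\ldots,x_r,x_{r+1}^{\pm1},\ldots,x_n^{\pm1}] \]
independent of $x_i$. Put $y_i=F_i/x_i$ and
\[ \cU=k[M]\cap\bigcap_{i=1}^r k[y_i^{\pm1},x_j^{\pm1}:j\ne i]. \]
For an LP seed with Laurent coefficients this is the upper LP algebra; see \cite[\S1.1]{Fei}. We do not require the $F_i$ to be irreducible. Membership in $\cU$ is a linear condition on Laurent coefficients, so the exponents and polytopes below are unchanged by field extension. We therefore assume that $k$ is algebraically closed.

The $x_i$, the $y_i$ and the frozen variables with their inverses generate a subalgebra $\cU_0\subseteq\cU$. Each of the $r+1$ Laurent rings is a localization of $\cU_0$ at one element. Let $U\subseteq\Spec\cU_0$ be the union of the corresponding tori. It is smooth and quasi-affine, and $\cO(U)=\cU$. The form $\Omega=\bigwedge_jd\log x_j$ is, up to sign, the invariant form of each torus, so it has no zeros or poles on $U$.

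\begin{lemma}\label{lem:codim}
Let $U$ be any smooth quasi-affine variety of dimension $n$. If $\mathfrak q$ is a prime of $\cO(U)$ whose residue field has transcendence degree at least $n-1$, then $\mathfrak q$ lies in the open subset $U\subseteq\Spec\cO(U)$.
\end{lemma}
\begin{proof}
We may assume that $\mathfrak q$ contains some $g\ne0$. Write $\dv_U(g)=\sum m_jZ_j$, and let $\mathfrak p_j$ be the ideal of the prime divisor $Z_j$. Then $\prod\mathfrak p_j^{m_j}\subseteq(g)\subseteq\mathfrak q$, so $\mathfrak q$ contains some $\mathfrak p_j$. A strict inclusion would lower the transcendence degree below $n-1$.
\end{proof}

\subsection{Slopes}

Let $L=\operatorname{Hom}(M,\mathbb Z)$. For $q\in L_\RR$, the Gauss valuation $\nu_q$ sends a Laurent polynomial to the least $q$-weight of its terms. Fix a \emph{separating weight} $\omega\in L_\RR$, one with rationally independent coordinates. Write $\ell(g)$ for the exponent of least $\omega$-weight in $g\ne0$. The \emph{labels} form the monoid $\Gamma=\ell(\cU\setminus\{0\})$, which generates $M$. Let $\cC$ be the closed convex cone spanned by $\Gamma$.

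\begin{theorem}[{Fei \cite[Theorem~2.1]{Fei}}]\label{thm:fei}
For $a\in\Gamma$ there is $f_a\in\cU$ with least term $x^a$ whose Newton polytope $Q_a$ lies in that of every $g\in\cU$ with $\ell(g)=a$. Moreover $Q_{Na}=NQ_a$ for $N\ge1$, and $Q_{a+b}\subseteq Q_a+Q_b$.
\end{theorem}

Requiring some frozen variables to be polynomial only restricts the set of labels and does not change their polytopes \cite[proof of Corollary~2.6]{Fei}. Our results therefore cover that case too.

For $p\in L$ and $a\in\Gamma$ put
\[ d_p(a)=\min_{b\in Q_a}\langle b,p\rangle=\nu_p(f_a)=\max\{\nu_p(g):g\in\cU,\ \ell(g)=a\}. \]
This function of $a$ is integer-valued, superadditive and homogeneous. The next lemma localizes the integrality argument of \cite[Lemma~2.3]{Fei}, which is attributed there to Thurston and Vershynin.

\begin{lemma}\label{lem:slopes}
The function $d_p$ extends to a homogeneous concave function on $\Int\cC$ that is locally the minimum of finitely many integral linear forms. Call $v\in L$ a \emph{slope} of $d_p$ if $d_p=\langle\,\cdot\,,v\rangle$ on a nonempty open subcone.
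\begin{enumerate}
\item Every slope $v$ satisfies $d_p(a)\le\langle a,v\rangle$ for all $a\in\Gamma$.
\item For each slope there is $b$ such that $b,b+e_1,\ldots,b+e_n$ are labels at which equality holds.
\item For each $a\in\Int\cC$, equality holds at $a$ for some slope.
\end{enumerate}
\end{lemma}
\begin{proof}
A finitely generated monoid that generates $M$ contains all lattice points of some translate of its cone \cite[\S1.1]{KK}. Hence, for $u\in\Int\cC$, the lattice points within a fixed distance of $Nu$ are labels once $N$ is large. So $d_p$ extends by homogeneity to the rational points of $\Int\cC$, and then to a concave, locally Lipschitz function.

Let $u$ be a point of differentiability, and let $b_N$ be lattice points at bounded distance from $Nu$. The integers $d_p(b_N+e_j)-d_p(b_N)$ converge to $\partial_jd_p(u)$. Thus the gradients are integral, and locally only finitely many occur. By concavity and the density of such points $u$, the function is locally the minimum of these forms. This proves the first assertion and~(3).

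Given a slope $v$, take a lattice point $b$ sufficiently deep in its subcone. This gives~(2), and also $d_p(a)\le d_p(a+b)-d_p(b)=\langle a,v\rangle$.
\end{proof}

\section{Theta series of an arbitrary seed}\label{sec:theta}

\subsection{Disks}

Let $\widehat K$ be the completion of $k(T)$ for the absolute value $\exp(-\nu_\omega)$. It consists of the series $\sum c_mx^m$ with finitely many terms below each $\omega$-weight. Let $\KK$ be the completion of an algebraic closure of $\widehat K$. We write $t_j$ for $x_j$ regarded as a scalar in $\KK$. The ring $\KK\langle w,w^{-1}\rangle$ of Laurent series with coefficients tending to zero carries the Gauss norm $\|\cdot\|$.

A \emph{disk with contact $p\in L$ and exponent $v\in L$} is a morphism $\phi:\Spec\KK[w^{\pm1}]\to U$ such that
\begin{equation}\label{eq:disk}
\phi^*x_j=t_jw^{p_j}\,A_j(w)/A_j(1)\qquad(1\le j\le n),
\end{equation}
where $A_j$ is monic of degree $v_j-p_j$ and has all its roots in $0<|w|<1$. Explicitly, $A_j=1$ for frozen $j$, the $A_i$ are pairwise coprime, and $\phi^*F_i/A_i$ is regular and nonzero at the roots of $A_i$. The disk proper is the part $|w|\le1$. The rest is a tail in $T$.

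Let $S_p$ be the set of exponents of disks with contact $p$. It contains $p$. In every characteristic, and for every $a\in M_\RR$, we define
\begin{equation}\label{eq:valuation}
\nu^z_a(\Theta_p)=\inf_{v\in S_p}\langle a,v\rangle .
\end{equation}

\begin{lemma}\label{lem:easy}
Let $\phi$ be a disk with contact $p$ and exponent $v$, and let $g\in\cU$ have least term $x^a$. Then $\phi^*g$ is a Laurent polynomial in $w$ of order at least $\nu_p(g)$, and
\[ \|\phi^*g-t^aw^{\langle a,v\rangle}\|<|t^a|. \]
In particular $d_p(a)\le\langle a,v\rangle$.
\end{lemma}
\begin{proof}
The function $\phi^*g$ is regular for $w\ne0,\infty$, and $\phi^*x^m$ has order $\langle m,p\rangle$ at zero. The estimate follows from $\|\phi^*x_j-t_jw^{v_j}\|<|t_j|$. It shows that $w^{\langle a,v\rangle}$ occurs in $\phi^*g$. Now take $g=f_a$.
\end{proof}

\subsection{Comparison with the intrinsic mirror}

The following deformation argument is standard; compare \cite[\S3]{KY} and \cite[Theorem~3.1]{Fei}.

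\begin{proposition}\label{prop:count}
In characteristic zero, the number $N_{p,v}$ of disks with contact $p$ and exponent $v$ is finite. Thus \eqref{eq:valuation} is the least $a$-weight of the series
\[ \Theta_p=\sum_vN_{p,v}z^v\in z^p\,\mathbb N[[z_1,\ldots,z_r]]. \]
If $\Spec\cU$ is a smooth variety, then $\Theta_p$ is the local theta function of Keel and Yu at $\omega$, with the curve parameters set to one.
\end{proposition}
\begin{proof}
Let $\mathcal M$ be the reduced $k$-scheme of maps $\mathbb G_m\to U$ with coordinates $c_jw^{p_j}A_j(w)$, where $A_j$ is monic of degree $v_j-p_j$ and $c_jA_j(0)A_j(1)\ne0$. The disks lie in the geometric generic fiber of the evaluation $\mathcal M\to T$ at $w=1$. Let $\phi$ be a general point of a dominating component. Extend $\phi^*T_U$ to a bundle $\mathcal V$ on $\mathbb P^1$ using the invariant frame of $T$ at $0$ and $\infty$. The form $\Omega$ trivializes its determinant.

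The tangent space of $\mathcal M$ at $\phi$ embeds in $H^0(\mathcal V)$, because the variations $\dot c_j/c_j+\dot A_j/A_j$ are regular at $0$ and $\infty$. By generic smoothness it surjects onto the fiber of $\mathcal V$ at $1$. A generically generated bundle of degree zero on $\mathbb P^1$ is trivial. Hence the component has dimension $n$, which proves finiteness. Triviality also shows that the leading coefficients at $0$, and those at $\infty$, define dominant maps to $T$. Finally, the section $w\partial_w\phi$ has values $p$ and $v$ at these two points, so $p=0$ if and only if $v=0$. In particular $\Theta_0=1$.

Now let $\Spec\cU$ be smooth and $p\ne0$. Summed over spines and curve classes, the coefficient of $z^v$ in the local theta function counts the rational curves with contacts $p,-v$ whose additional interior mark maps to the Gauss point $\omega$ and which satisfy the toric tail condition \cite[Construction~9.3, Definitions~9.6 and~20.20]{KY}; see also \cite[Appendix~A]{Fei}. Put the marks at $0,\infty,1$. These curves miss $\Spec\cU\setminus U$, which has codimension at least two by Lemma~\ref{lem:codim}; see \cite[Lemmas~3.6, 3.9 and~3.12]{KY}. The tail condition says that $1\le|w|<\infty$ maps into $T$. So they are disks. Conversely, a disk has generic leading coefficients at both ends, and therefore meets the boundary in the required open strata.
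\end{proof}

By \cite[Proposition~A.5]{Fei}, it follows that $\Theta_p$ is the Laurent polynomial considered by Fei whenever his hypotheses hold.

\section{Reciprocity and extremal disks}\label{sec:extremal}

\begin{theorem}\label{thm:main}
Let $\cU$ be as in Section~\ref{sec:upper}, let $\omega$ be any separating weight, and let $p\in L$.
\begin{enumerate}
\item Every slope of $d_p$ is the exponent of exactly one disk with contact $p$.
\item Let $a\in\Gamma$. If $k$ has characteristic zero, or if $a\in\Int\cC$, then
\[ \nu^z_a(\Theta_p)=\min_{b\in Q_a}\langle b,p\rangle . \]
\end{enumerate}
\end{theorem}

In this section we prove~(1). By Lemmas~\ref{lem:slopes}(3) and~\ref{lem:easy}, it implies~(2) for interior labels. The boundary labels are treated in Section~\ref{sec:boundary}.

\subsection{Coordinates adapted to a slope}

Fix a slope $v$ and choose $b$ as in Lemma~\ref{lem:slopes}(2). Let $R$ be the ring obtained from $\cU$ by inverting $f_b,f_{b+e_1},\ldots,f_{b+e_n}$. The units $s_j=f_{b+e_j}/f_b$ of $R$ have least terms $x_j$ and satisfy $\nu_p(s_j)=v_j$. Moreover
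\begin{equation}\label{eq:bound}
\nu_p(g)\le\langle\ell(g),v\rangle\qquad(0\ne g\in R).
\end{equation}
Indeed, this holds on $\cU$, and it is an equality for the inverted elements.

Write $x_j=s_j(1+\varepsilon_j)$ and $\rho=\max_j|\varepsilon_j|<1$. The substitution $x^m\mapsto s^m$ differs from the identity of $\widehat K$ by an operator of norm at most $\rho$, so it is an isometric automorphism. Every $g\in\widehat K$ therefore has a unique convergent expansion $g=\sum_mg_ms^m$ with $g_m\in k$.

\begin{lemma}\label{lem:expansion}
For $0\ne g\in R$ one has $\nu_p(g)=\min\{\langle m,v\rangle:g_m\ne0\}$.
\end{lemma}
\begin{proof}
Let $m=\ell(g)$. By~\eqref{eq:bound}, $\nu_p(s^m)=\langle m,v\rangle\ge\nu_p(g)$. Hence the remainder $g-g_ms^m\in R$ has valuation at least $\nu_p(g)$. Each term of the expansion is reached after finitely many such subtractions. So the minimum $\nu'(g)$ in the statement exists and is at least $\nu_p(g)$.

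The function $\nu'$ is additive on products. On $k[s_1,\ldots,s_n]$ the ultrametric inequality gives $\nu_p\ge\nu'$. The $s_j$ are algebraically independent, so $g$ is algebraic over $k(s_1,\ldots,s_n)$. Thus $gg'$ is a nonzero polynomial in the $s_j$ for some $g'\in R$. Then $\nu'(g)+\nu'(g')\le\nu_p(g)+\nu_p(g')$, which forces $\nu'(g)=\nu_p(g)$.
\end{proof}

Consider the multiplicative groups
\begin{gather*}
G=\{h\in\KK\langle w,w^{-1}\rangle:\|h-1\|<1\},\\
G_+=G\cap\KK\langle w\rangle,\qquad G_-=\{h\in G\cap\KK\langle w^{-1}\rangle:h(1)=1\}.
\end{gather*}
For $u=(u_1,\ldots,u_n)\in G_+^n$, the substitution $s_j\mapsto t_jw^{v_j}u_j$ defines an isometric homomorphism $\phi_u:\widehat K\to\KK\langle w,w^{-1}\rangle$.

\begin{lemma}\label{lem:analytic}
For $0\ne g\in\cU$, the series $\phi_u(g)$ lies in $\KK\langle w\rangle[w^{-1}]$ and has order exactly $\nu_p(g)$ at $w=0$. The resulting morphism $\Spec\KK\langle w\rangle[w^{-1}]\to\Spec\cU$ factors through $U$.
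\end{lemma}
\begin{proof}
We have $\phi_u(g)=\sum_mg_mt^mw^{\langle m,v\rangle}u^m$. By Lemma~\ref{lem:expansion} this lies in $w^{\nu_p(g)}\KK\langle w\rangle$. The coefficient of $w^{\nu_p(g)}$ is a nonempty sum of terms $g_mt^mu(0)^m$ with distinct absolute values, so it is nonzero.

Let $0<|w_0|\le1$. For $m\in M\cap v^\perp$, the value of $\phi_u(s^m)$ at $w_0$ has absolute value $|t^m|$. These absolute values form a group of rank at least $n-1$. The elements inverted in $R$ do not vanish at $w_0$, since Lemma~\ref{lem:expansion} applies to their inverses. Hence the image of $w_0$ in $\Spec\cU$ has a residue field of transcendence degree at least $n-1$, and Lemma~\ref{lem:codim} applies.
\end{proof}

\subsection{Attaching the toric tail}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Every $\eta\in\KK\langle w,w^{-1}\rangle$ is a sum $\eta_++\eta_-$ with $\eta_\pm\in\KK\langle w^{\pm1}\rangle$, $\eta_-(1)=0$ and $\|\eta_\pm\|\le\|\eta\|$. Here $\eta_+$ involves only nonnegative powers of $w$, and $\eta_-$ only nonpositive powers. If $\|\eta\|<1$, dividing $1+\eta$ by $(1+\eta_+)(1+\eta_-)$ leaves an error of norm at most $\|\eta\|^2$. Iteration gives the Birkhoff factorization $G=G_+\times G_-$. The projection $\pi:G\to G_+$ is a homomorphism with $\|\pi(h)-1\|\le\|h-1\|$, so it does not increase distances.

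We claim that the disks with contact $p$ and exponent $v$ correspond bijectively to the $u\in G_+^n$ such that
\begin{equation}\label{eq:tail}
\phi_u(x_j)\in t_jw^{v_j}G_-\qquad(1\le j\le n).
\end{equation}
Suppose~\eqref{eq:tail} holds. By Lemma~\ref{lem:analytic}, $\phi_u(x_j)$ is a Laurent polynomial with lowest power $w^{p_j}$ and highest power $w^{v_j}$. The highest term is strictly dominant, and the value at $1$ is $t_j$. So it has the form~\eqref{eq:disk}. The resulting map sends $0<|w|\le1$ into $U$ by the same lemma, and $|w|>1$ into $T$.

Conversely, let $\phi$ be such a disk. Then $\phi^*$ is isometric on $k[M]$ and sends nonzero elements to units of $\KK\langle w,w^{-1}\rangle$, so it extends to $\widehat K$. For $a\in\{b,b+e_1,\ldots,b+e_n\}$ we have $\nu_p(f_a)=\langle a,v\rangle$, and Lemma~\ref{lem:easy} gives $\phi^*f_a\in t^aw^{\langle a,v\rangle}G_+$. Thus $\phi^*s_j=t_jw^{v_j}u_j$ for a unique $u\in G_+^n$. Hence $\phi^*=\phi_u$, and~\eqref{eq:disk} implies~\eqref{eq:tail}. This proves the claim.

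Condition~\eqref{eq:tail} is the fixed point equation
\[ u_j=\pi\bigl(1+\phi_u(\varepsilon_j)\bigr)^{-1}\qquad(1\le j\le n). \]
For all $m\in M$ we have $\|u^m-u'^m\|\le\max_i\|u_i-u_i'\|$. Therefore $\|\phi_u(\varepsilon_j)-\phi_{u'}(\varepsilon_j)\|\le\rho\max_i\|u_i-u_i'\|$. The right side of the equation is thus a contraction of the complete metric space $G_+^n$, and it has exactly one fixed point.
\end{proof}

\section{Cycles in a dual complex}\label{sec:cycles}

In this section $k$ has characteristic zero, $X$ is a smooth projective variety of dimension $n$, and $D=\sum_iD_i$ is a simple normal crossings divisor with ordered components. A \emph{stratum} is a connected component of an intersection of the $D_i$ that contains a point of an $n$-fold intersection. The empty intersection is $X$. We call strata of dimensions $0,1,2$ \emph{points}, \emph{curves} and \emph{surfaces}, and denote them by $\xi,C,\Sigma$.

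Let $I(W)$ be the set of $i$ with $W\subseteq D_i$. For $i\in I(W)$, let $W-i$ be the stratum containing $W$ with index set $I(W)\setminus\{i\}$. The augmented dual complex has boundary $\partial W=\sum_i[W:W-i]\,(W-i)$, with the usual signs. A \emph{cycle} is a linear combination of points killed by $\partial$.

Let $\zeta_1,\ldots,\zeta_n$ be ordered local equations of $D$ at $\xi$. The \emph{residue} at $\xi$ of an $n$-form $\eta$ on $X\setminus D$ is the constant term of $\eta/\bigwedge_id\log\zeta_i$. We use the following consequence of mixed Hodge theory \cite[\S3.2]{Deligne}.
\begin{itemize}
\item[(H)] The residues of any regular $n$-form on $X\setminus D$ form a cycle. Every cycle with coefficients in $k$ is the cycle of residues of an element of $H^0(X,K_X+D)$.
\end{itemize}
Indeed, over $\mathbb C$ the residues identify $\operatorname{Gr}^W_{2n}H^n(X\setminus D)$ with the space of cycles. This quotient has type $(n,n)$, so $F^nH^n=H^0(X,K_X+D)$ maps onto it. The general case follows by the Lefschetz principle.

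\subsection{Subharmonic functions}

Identify the cone $\sigma_W=\RR_{\ge0}^{I(W)}$ with the monomial valuations at $W$. For a curve $C$, put $n_C=(D_i\cdot C)_{i\in I(C)}$. For a point $\xi\in C$, let $u_\xi$ be the basis vector of $\sigma_\xi$ that is not in $\sigma_C$. We call a function $\varphi$ on the union of the cones \emph{subharmonic} if it is convex, positively homogeneous and Lipschitz on each cone, and
\begin{equation}\label{eq:submean}
\sum_{\xi\in C}\bigl(\varphi(q+\epsilon u_\xi)-\varphi(q)\bigr)+\varphi(q+\epsilon n_C)-\varphi(q)\ge0
\end{equation}
whenever $C$ is a curve, $\epsilon\ge0$ and $q,q+\epsilon n_C\in\sigma_C$. If $\varphi$ is subharmonic, so is $\max(\varphi,0)$.

\begin{lemma}\label{lem:limit}
Let $c$ be a positive integer, and let $\psi_N$ be nonzero rational functions with $\dv(\psi_N)+cND\ge0$, for infinitely many $N$. Then a subsequence of the functions $q\mapsto-q(\psi_N)/N$ converges pointwise to a subharmonic function.
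\end{lemma}
\begin{proof}
On each cone, $-q(\psi_N)$ is a maximum of finitely many linear forms. To check~\eqref{eq:submean} for it, we may assume that $q$ has rationally independent coordinates. Let $m$ be the $q$-least exponent of $\psi_N$ along $C$. Its coefficient is a nonzero rational section of $\cO_C(-\sum m_iD_i)$, regular away from the point strata. If $k_\xi$ is its order at $\xi$, then $\sum k_\xi\le-\langle m,n_C\rangle$. The exponent $(m,k_\xi)$ occurs in the expansion of $\psi_N$ at $\xi$. So the left side of~\eqref{eq:submean} is at least $-\epsilon(\sum k_\xi+\langle m,n_C\rangle)\ge0$.

By the Arzel\`a--Ascoli theorem it remains to bound the least exponents of $\psi_N$ by $O(N)$, uniformly in $q$. This is an estimate of Izumi type; compare~\cite{BFJ}. Choose an ample $H$ such that $H$, $H-cD$ and all $H-D_i$ are globally generated, and trivialize $H$ at $\xi$. Up to local units, $1$ and the $\zeta_i$ are sections of $H$, and $(\zeta_1\cdots\zeta_n)^{cN}\psi_N$ is a section of $NH$. Let $m\in\mathbb N^n$ be the least exponent of the latter at a general $q\in\sigma_\xi$. Taking products gives sections of $(n+1)lNH$ with all the least exponents $jm+m'$, for $0\le j\le l$ and $m'\in[0,lN]^n\cap\mathbb Z^n$. For large $l$ there are at least $lm_i(lN)^{n-1}$ of these, for each $i$. Since $h^0((n+1)lNH)=O((lN)^n)$, we obtain $m_i=O(N)$.
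\end{proof}

Let $\Omega\in H^0(X,K_X+D)$ have no zeros on $X\setminus D$, and let $B\le D$ be its polar divisor. Write $I(W)=I'(W)\sqcup I''(W)$, where $I''(W)$ indexes the components of $B$. The \emph{level} of $W$ is $|I''(W)|$. Near a point of level $n$ the form $\Omega$ generates $K_X+D$, and at all other points its residue is zero.

\begin{proposition}\label{prop:separation}
Let $\varphi$ be subharmonic, with $\varphi\le0$ on $\sigma_W$ whenever $I'(W)=\varnothing$. Then there is $\eta\in H^0(X,K_X+D)$ such that, at each point $\xi$ of level $n$, the function $\eta/\Omega$ has value $1$ if $\varphi$ vanishes identically on $\sigma_\xi$, and value $0$ otherwise.
\end{proposition}

By (H), it suffices to extend a given combination of points of level $n$ to a cycle. We do this one level at a time. Lemma~\ref{lem:harmonic} will describe the obstructions.

\subsection{A Bochner formula}

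\begin{lemma}\label{lem:prekopa}
Let $\Phi\ge0$ be convex, positively homogeneous and Lipschitz on $\RR_{\ge0}^j$. Let $m$, $m_i$ and $m_{il}$ be the integrals of $e^{-\Phi}$ over the orthant, the face $q_i=0$ and the face $q_i=q_l=0$. When $m_i<\infty$, put $\kappa_i=\int_{q_i=0}(\partial_i^+\Phi)e^{-\Phi}$, where $\partial_i^+$ is the right derivative. Let $\lambda\in\RR^j$ be supported on these indices. If $m=\infty$ or $\sum m_i\lambda_i=0$, then
\[ \sum_{i\ne l}m_{il}\lambda_i\lambda_l+\sum_i\kappa_i\lambda_i^2\le0, \]
where the sums run over the support of $\lambda$.
\end{lemma}
\begin{proof}
The integral over a face is finite exactly when $\Phi$ is positive on its nonzero points. First suppose $m<\infty$. We show that the expression is at most $(\sum m_i\lambda_i)^2/m$ for every $\lambda$.

Let $\Phi_\delta(q)$ be the average of $\Phi(q+y)$ against a product mollifier supported in $(0,\delta)^j$. It is smooth and convex near the orthant. By Pr\'ekopa's theorem, marginals of log-concave functions are log-concave~\cite{Prekopa}. Hence $J(y)=\int_{y+\RR_{\ge0}^j}e^{-\Phi_\delta}$ is log-concave near $0$. Its derivatives $\partial_iJ$, $\partial_i\partial_lJ$ and $\partial_i^2J$ at $0$ are the numbers $-m_i$, $m_{il}$ and $\kappa_i$ for $\Phi_\delta$. This proves the bound for $\Phi_\delta$. On the face $q_i=0$, convexity in $q_i$ shows that $\partial_i\Phi_\delta$ is at least the mollification of $\partial_i^+\Phi$ within that face. The latter converges boundedly almost everywhere to $\partial_i^+\Phi$, so the bound passes to the limit.

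If $m=\infty$, apply the bound to $\Phi+\epsilon\sum q_i$ and let $\epsilon\to0$. Its right side tends to zero.
\end{proof}

Put $\Phi=\max(\varphi,0)$. This function is subadditive and vanishes on $\RR_{\ge0}^{I''(W)}$, so it is nonincreasing in those directions. For $q\in\RR_{\ge0}^{I'(W)}$ define
\[ \Phi_W(q)=\inf_{y\in\RR_{\ge0}^{I''(W)}}\Phi(q+y),\qquad m(W)=\int_{\RR_{\ge0}^{I'(W)}}e^{-\Phi_W}, \]
with $m(W)=1$ if $I'(W)=\varnothing$. Each $\Phi_W$ is convex, homogeneous and Lipschitz. Call $W$ \emph{admissible} if $m(W)<\infty$. Dropping an index of $I'$ restricts $\Phi_W$ to a face, and dropping an index of $I''$ cannot decrease it. So the admissible strata form a subcomplex. Write $\partial=\partial'+\partial''$, where $\partial'$ drops an index of $I'$ and $\partial''$ drops an index of $I''$.

Fix a level $b\le n-2$. Let $\alpha$ be a real linear function on the span of the admissible curves of level $b$. Put $\lambda(C)=\alpha(C)/m(C)$ on these curves and $\lambda(C)=0$ on all others. On each surface $\Sigma$ of level $b$ define the divisor
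\[ \Lambda_\Sigma=\sum_{C\subset\Sigma}[C:\Sigma]\,\lambda(C)\,C. \]
It is zero unless $\Sigma$ is admissible.

\begin{lemma}\label{lem:harmonic}
Suppose $\alpha(\partial'\xi)=0$ for all admissible points $\xi$ of level $b$. After adding $\gamma\circ\partial'$ to $\alpha$, for a suitable function $\gamma$ on surfaces, the following hold.
\begin{enumerate}
\item Every $\Lambda_\Sigma$ is numerically trivial.
\item If $\lambda(C)\ne0$ and $\xi\in C$ has level $b+1$, then $m(\xi)=m(C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an ample $H$ and choose $\gamma$ to minimize $\sum_C\alpha(C)^2(H\cdot C)/m(C)$. The first variation gives $\Lambda_\Sigma\cdot H=0$ for every $\Sigma$. By the Hodge index theorem $\Lambda_\Sigma^2\le0$, with equality only if $\Lambda_\Sigma$ is numerically trivial.

Let $C$ be an admissible curve of level $b$, and let $\xi\in C$. The function
\[ \Phi_{C,\xi}(q,\epsilon)=\inf_{y\in\RR_{\ge0}^{I''(C)}}\Phi(q+y+\epsilon u_\xi) \]
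is convex and equals $\Phi_C(q)$ at $\epsilon=0$. Let $\kappa(C,\xi)$ be the integral against $e^{-\Phi_C}$ of its right derivative in $\epsilon$ at $0$. If $\xi$ has level $b$, then $\Phi_{C,\xi}=\Phi_\xi$. If $\xi$ has level $b+1$, then $\Phi_{C,\xi}$ decreases to $\Phi_\xi(q)$ as $\epsilon\to\infty$. In that case $\kappa(C,\xi)\le0$, and by convexity equality implies $\Phi_\xi=\Phi_C$.

In~\eqref{eq:submean} for $\Phi$, let the coordinates in $I''(C)$ tend to infinity, and then differentiate at $\epsilon=0$. Integrate the result against $e^{-\Phi_C}$, using $\int(\partial_i\Phi_C)e^{-\Phi_C}=m(C-i)$. We obtain
\begin{equation}\label{eq:kink}
\sum_{\xi\in C}\kappa(C,\xi)+\sum_{i\in I'(C)}(D_i\cdot C)\,m(C-i)\ge0 .
\end{equation}

For a point $\xi$ of level $b$ and $i\in I'(\xi)$, put $\lambda_{\xi,i}=[\xi:\xi-i]\lambda(\xi-i)$. The self-intersection of $C$ on $C-i$ is $D_i\cdot C$. The curves $\xi-i$ and $\xi-l$ meet transversally at $\xi$ on $\xi-i-l$. With the sign relation expressing $\partial^2=0$, this gives
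\begin{align*}
\sum_{\Sigma\text{ admissible}}m(\Sigma)\Lambda_\Sigma^2={}&\sum_C\lambda(C)^2\sum_{i\in I'(C)}(D_i\cdot C)\,m(C-i)\\
&-\sum_{\xi\text{ of level }b}\ \sum_{i\ne l}m(\xi-i-l)\lambda_{\xi,i}\lambda_{\xi,l}.
\end{align*}
For each $\xi$ in the last sum, either $m(\xi)=\infty$ or $\sum_im(\xi-i)\lambda_{\xi,i}=\alpha(\partial'\xi)=0$. Apply Lemma~\ref{lem:prekopa} to $\Phi_\xi$, and then~\eqref{eq:kink}. It follows that
\[ 0\ge\sum_\Sigma m(\Sigma)\Lambda_\Sigma^2\ge-\sum_C\lambda(C)^2\sum_{\substack{\xi\in C\\ \text{of level }b+1}}\kappa(C,\xi)\ge0 . \]
Every term therefore vanishes, which proves both assertions.
\end{proof}

\subsection{Extending a chain}

\begin{proof}[Proof of Proposition~\ref{prop:separation}]
Let $c_n$ be the part of the residue cycle of $\Omega$ supported on the points $\xi$ with $\varphi|_{\sigma_\xi}=0$. We first show that every curve $C$ occurring in $\partial c_n$ contains an admissible point of level $n-1$.

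Since the residues of $\Omega$ form a cycle, $C$ contains points $\xi_0,\xi_1$ of level $n$ such that $\varphi$ vanishes identically on $\sigma_{\xi_0}$ but not on $\sigma_{\xi_1}$. Thus $\varphi=0$ on $\sigma_C$, and $\varphi<0$ on the interior of $\sigma_{\xi_1}$ by convexity. Let $\mathbf1=(1,\ldots,1)\in\sigma_C$. For large $\tau$, inequality~\eqref{eq:submean} gives $\sum_{\xi\in C}\varphi(\tau\mathbf1+u_\xi)\ge0$. Each term is nonincreasing in $\tau$. The terms of level $n$ are nonpositive, and one is negative. Hence some term of level $n-1$ has a positive limit, and that point is admissible.

We now show that every chain $c_n$ of level $n$ with this property extends to a cycle by adding points of lower level. This is a statement about rational linear maps, so we may work with real coefficients. We construct combinations $c_b$ of admissible points of level $b$, for $b=n-1,\ldots,0$, such that
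\begin{equation}\label{eq:induction}
\partial'c_b=-\partial''c_{b+1}.
\end{equation}
At each step we take the solution that minimizes $\sum_\xi m(\xi)c_b(\xi)^2$. For $b=n-1$ a solution exists by the preceding paragraph, because $\partial'$ sends a point of level $n-1$ to a single curve, up to sign.

Let $b\le n-2$. We must show that $\alpha(\partial''c_{b+1})=0$ for every $\alpha$ as in Lemma~\ref{lem:harmonic}. Since $\partial'\partial''c_{b+1}=-\partial''\partial'c_{b+1}=\partial''\partial''c_{b+2}=0$, we may assume that $\alpha$ satisfies the conclusions of that lemma. For points $\xi$ of level $b+1$ put $\mu(\xi)=\lambda(\partial''\xi)$. By Lemma~\ref{lem:harmonic}(2), the chain $\mu=\sum\mu(\xi)\xi$ is supported on admissible points, and
\begin{equation}\label{eq:pairing}
\alpha(\partial''c_{b+1})=\sum_\xi m(\xi)\,c_{b+1}(\xi)\,\mu(\xi).
\end{equation}

Let $C$ be a curve of level $b+1$, and let $i\in I''(C)$. The curves of level $b$ in the surface $C-i$ meet $C$ transversally, exactly at its points $\xi$ of level $b+1$. At these points $[\xi:C][\xi:\xi-i]=-[C:C-i][\xi-i:C-i]$. So the coefficient of $C$ in $\partial'\mu$ is
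\[ -\sum_{i\in I''(C)}[C:C-i]\,(\Lambda_{C-i}\cdot C), \]
which is zero by Lemma~\ref{lem:harmonic}(1). Thus $\partial'\mu=0$, and the minimality of $c_{b+1}$ makes~\eqref{eq:pairing} vanish. This completes the induction.

By~\eqref{eq:induction}, $\sum_bc_b$ is a cycle. The form $\eta$ given by (H) has the required values.
\end{proof}

\section{Reciprocity at boundary labels}\label{sec:boundary}

\subsection{Every label lies on a slope}

\begin{proposition}\label{prop:boundary}
In characteristic zero, for every $a\in\Gamma$ and $p\in L$ there is a slope $v$ of $d_p$ with $\langle a,v\rangle=d_p(a)$.
\end{proposition}
\begin{proof}
Otherwise $\langle a,v\rangle\ge d_p(a)+1$ for every slope. Choose $a_0\in\Gamma\cap\Int\cC$ and put $\psi_N=f_{Na+a_0}/f_a^N$. The label $Na+a_0$ is interior, so $d_p(Na+a_0)=\langle Na+a_0,v\rangle$ for some slope $v$. Together with Lemma~\ref{lem:slopes}(1) and Theorem~\ref{thm:fei}, this gives
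\begin{equation}\label{eq:psi}
\nu_p(\psi_N)\ge N+d_p(a_0),\qquad\nu_\omega(\psi_N)=\nu_\omega(f_{a_0}),\qquad\nu_q(\psi_N)\ge\nu_q(f_{a_0})\quad(q\in L_\RR).
\end{equation}

Let $(X,D)$ be a projective simple normal crossings compactification of $U\setminus\{f_a=0\}$. Toric pairs are log canonical, so $\Omega$ has at most simple poles on $X$. The valuations of log discrepancy zero for $(X,-\dv\Omega)$ do not depend on the birational model. On a toric model they are the Gauss valuations, and on $X$ they are the monomial valuations along the polar divisor $B$; compare \cite[Lemma~2.2]{BL} and \cite[Lemma~2.2]{KY}. Separating weights are dense, so every Gauss valuation lies in the cone of a point of level $n$. Choose such points with $\nu_\omega\in\Int\sigma_{\xi_0}$ and $\nu_p\in\sigma_{\xi_1}$.

The $\psi_N$ are regular on $X\setminus D$. Their pole orders are $O(N)$, since $Q_{Na+a_0}\subseteq NQ_a+Q_{a_0}$. Let $\varphi$ be a limit given by Lemma~\ref{lem:limit}. By~\eqref{eq:psi} it is nonpositive at all Gauss valuations, zero at $\nu_\omega$ and negative at $\nu_p$. By convexity it vanishes on all of $\sigma_{\xi_0}$.

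Proposition~\ref{prop:separation} now gives $\psi=\eta/\Omega\in\cU[f_a^{-1}]$ with $\psi(\xi_0)=1$ and $\psi(\xi_1)=0$. Hence $\nu_\omega(\psi)=0$, whereas $\nu_q(\psi)>0$ for $\nu_q\in\Int\sigma_{\xi_1}$. For large $N$, the function $f_a^N\psi$ lies in $\cU$ and has least exponent $Na$. Its Newton polytope does not contain $NQ_a$. This contradicts Theorem~\ref{thm:fei}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Lemma~\ref{lem:easy} gives $\nu^z_a(\Theta_p)\ge d_p(a)$. By Lemma~\ref{lem:slopes}(3) or Proposition~\ref{prop:boundary}, some slope $v$ has $\langle a,v\rangle=d_p(a)$. By part~(1), $v\in S_p$.
\end{proof}

\subsection{Consequences and an example}

\begin{corollary}\label{cor:vertex}
Suppose that some label is negative in every mutable coordinate. In any characteristic, $S_p$ is finite and its convex hull is the polytope $T_p$ with $\min_{v\in T_p}\langle a,v\rangle=\min_{b\in Q_a}\langle b,p\rangle$ for all $a\in M$. Each vertex is the exponent of exactly one disk.
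\end{corollary}
\begin{proof}
Here $\Gamma=M$. The polytope $T_p$ exists by Lemma~\ref{lem:slopes}, and its vertices are the slopes of $d_p$. Apply Lemma~\ref{lem:easy} and Theorem~\ref{thm:main}(1).
\end{proof}

The next statement extends the valuative independence of \cite[Theorem~4.10]{Fei} to all seeds.

\begin{corollary}\label{cor:independence}
In characteristic zero, for every $a\in\cC$ and every finitely supported nonzero family of scalars $(c_p)$,
\[ \nu^z_a\Bigl(\sum_pc_p\Theta_p\Bigr)=\min_{c_p\ne0}\nu^z_a(\Theta_p)\in\RR\cup\{-\infty\}. \]
\end{corollary}
\begin{proof}
For $a$ in a dense open subset of $\cC$, all the relevant $d_p$ are linear near $a$. By Lemma~\ref{lem:easy} and Theorem~\ref{thm:main}(1), the slope of $d_p$ there is the unique exponent of $\Theta_p$ of least $a$-weight. If $d_p$ and $d_{p'}$ have the same slope near $a$, we may use the same $s_j$ for both. Lemma~\ref{lem:expansion} then gives $p=p'$. So the least terms do not cancel. Both sides are concave and upper semicontinuous in $a$, and hence agree on $\cC$.
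\end{proof}

\begin{example}\label{ex:cubic}
Boundary labels occur, and their existence is not a consequence of the finiteness of the theta valuations. The following seed is closely related to Speyer's example~\cite{Speyer}. Over $\mathbb C$, take $c\ne0$ and
\[ F_1=x_2^3+x_3^3,\qquad F_2=x_3^3+x_1^3,\qquad F_3=x_1^3+cx_2^3. \]
Multiplying $x_2^3$ and $x_3^3$ by two frozen variables gives an LP seed. After adjoining their cube roots, its upper algebra is a Laurent polynomial ring over the present $\cU$.

Let $S$ be the blowup of $\mathbb P^2$ at the nine points $x_i=F_i=0$. Write $H$ for the class of a line and $D\sim-K_S$ for the strict transform of the coordinate triangle. Then $D$ is nef with $D^2=0$. The part of $\cU$ of total degree $\delta$ is $\bigcup_NH^0(S,\delta H+ND)$, which vanishes for $\delta<0$. Choose $\omega_1<\omega_2,\omega_3$ and put $a=(2,-1,-1)$.

If $c=1$, then $f_a=(x_1^3+x_2^3+x_3^3)/(x_1x_2x_3)$, and $a$ is a label on the boundary of $\cC$. Theorem~\ref{thm:main} gives $\nu_a^z(\Theta_p)=3\min_jp_j-\sum_jp_j$.

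Now suppose that $c$ is not a root of unity. A section of $ND$ restricts on the line $x_i=0$ to a multiple of $F_i^N$. For $N>0$, comparison at the three vertices forces these multiples to vanish. So the degree-zero part of $\cU$ is $\mathbb C$, and $a\notin\Gamma$. On the other hand, Kawamata--Viehweg vanishing shows that $H^0(S,H+ND)$ surjects onto $H^0(D,H+ND)$. Hence $Na+e_1$ is a label for every $N$. The degree-one part is thus infinite-dimensional, and $\cU$ is not finitely generated. Applying Lemma~\ref{lem:easy} to these sections and letting $N\to\infty$ gives $\nu_a^z(\Theta_p)\ge3\min_jp_j-\sum_jp_j$ for all $p$, although $a$ is not a label.
\end{example}

\section{Log Calabi--Yau pairs without a torus}\label{sec:pairs}

Let $k$ have characteristic zero. Let $(Y,E)$ be a projective log canonical pair of dimension $n$, with $E$ reduced and $K_Y+E\sim0$. Choose a rational top form $\Omega$ with divisor $-E$, and let $U$ be the smooth locus of $Y\setminus E$. Write $\Sk$ for the set of real valuations of log discrepancy zero. We assume that the boundary is \emph{maximal}, so that $\Sk$ contains valuations of rational rank $n$. Fix such a valuation $\omega$ and an integer-valued $p\in\Sk$.

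An \emph{analytic disk from $p$ to $\omega$} is a dominant $k$-morphism $\phi:\Spec\KK\langle w\rangle[w^{-1}]\to U$ such that
\[ \ord_{w=0}\phi^*g=p(g),\qquad-\log\|\phi^*g\|=\omega(g)\qquad(0\ne g\in k(U)). \]
Here $\KK$ is any complete algebraically closed valued extension of the trivially valued field $k$. Let $Z_\phi(f)$ be the number of zeros of $\phi^*f$ in $0<|w|\le1$, counted with multiplicity. The following identity is analogous to Poletsky's disk formula for plurisubharmonic envelopes~\cite{Poletsky}.

\begin{theorem}\label{thm:pairs}
For every $0\ne f\in\cO(U)$,
\[ \max\{p(g):g\in\cO(U),\ \omega(g)=\omega(f)\}=p(f)+\min_\phi Z_\phi(f), \]
where $\phi$ runs over the analytic disks from $p$ to $\omega$.
\end{theorem}
\begin{proof}
The valuation $\omega$ is monomial at a closed point of a log resolution, so its residue field is $k$. If $\omega(g)=\omega(f)$, then $\|\phi^*(f-cg)\|<\|\phi^*f\|$ for some $c\in k^\times$. Weierstrass preparation gives $p(f)+Z_\phi(f)=p(g)+Z_\phi(g)\ge p(g)$. It remains to find $g$ and $\phi$ with equality.

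\emph{Reduction to the quasi-affine case.} Let $H$ be ample on $Y$. Replace $Y$ by $\mathbb P(\cO\oplus H)$, and $E$ by its preimage together with the two sections. The new interior $U'$ is a $\mathbb G_m$-bundle over $U$ and is open in an affine cone. Let $\tau$ be a rational fiber coordinate. Extend $p$ and $\omega$ as Gauss valuations in $\tau$, with $p(\tau)=0$ and with $\omega(\tau)$ rationally independent of the values of $\omega$. Both extensions have log discrepancy zero. If $g=\sum g_j\tau^j\in\cO(U')$ and $\omega(g)=\omega(f)$, then $g_0\in\cO(U)$ satisfies $\omega(g_0)=\omega(f)$ and $p(g_0)\ge p(g)$. So the maximum is unchanged, and disks in $U'$ project to disks in $U$.

Assume from now on that $U$ is quasi-affine, and put $\cU=\cO(U)$. Choose local coordinates $x_1,\ldots,x_n$ in which $\omega$ is monomial. The completion of $k(U)$ is then the field $\widehat K$ of Section~\ref{sec:theta}. This defines least exponents and the monoid $\Gamma$, which generates $M$ because $\cU$ has fraction field $k(U)$. The minimal log canonical centers of a dlt model of $(Y,E)$ all have the same dimension \cite[Theorem~4.40]{Kollar}. Hence valuations of rational rank $n$ are dense in $\Sk$. On the compactifications used below, $\Sk$ is therefore the union of the cones of the points of level $n$.

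\emph{Smallest functions.} We need a substitute for Theorem~\ref{thm:fei}; compare~\cite{BL}. For $0\ne g\in\cU$, the space
\[ V(g)=\{h\in\cU:q(h)\ge q(g)\text{ for all }q\in\Sk\} \]
is finite-dimensional, because $Y$ is normal and the components of $E$ belong to $\Sk$. For $a\in\Gamma$ choose $f_a$ with least term $x^a$ and with $\dim V(f_a)$ minimal. We claim that
\begin{equation}\label{eq:minimal}
\psi\in\cU[f_a^{-1}],\quad\omega(\psi)=0\quad\Longrightarrow\quad q(\psi)\le0\ \text{ for all }q\in\Sk .
\end{equation}

Suppose that $q(\psi)>0$. Let $(X,D)$ be a projective simple normal crossings compactification of $U\setminus\{f_a=0\}$, and choose points of level $n$ with $\omega\in\sigma_{\xi_0}$ and $q\in\sigma_{\xi_1}$. The residue of $\psi\Omega$ is nonzero at $\xi_0$ and zero at $\xi_1$. By (H), some $\psi'\Omega\in H^0(X,K_X+D)$ has the same residues. This form has at most a simple pole along every divisor over $X$, so $f_a\psi'\in\cU$. The function $\psi'$ is regular at all points of level $n$, nonzero at $\xi_0$ and zero at $\xi_1$. Hence $f_a\psi'$ has least exponent $a$ and $V(f_a\psi')\subsetneq V(f_a)$. This contradiction proves~\eqref{eq:minimal}.

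Applying~\eqref{eq:minimal} to $g/f_a^N$ shows that $q(g)\le Nq(f_a)$ whenever $g\in\cU$ has least exponent $Na$. So $d_p(a)=p(f_a)$ is the maximum in the theorem for $a=\ell(f)$. It is integer-valued, superadditive and homogeneous in $a$.

\emph{The disk.} Lemmas~\ref{lem:slopes}, \ref{lem:expansion} and~\ref{lem:analytic} use only these properties of $d_p$ and Lemma~\ref{lem:codim}. They therefore hold with $p$ in place of $\nu_p$. The proof of Proposition~\ref{prop:boundary} also applies, with $\Sk$ in place of the Gauss valuations and with two changes. First, \eqref{eq:psi} bounds the poles of $f_{Na+a_0}$ on $Y$ by $N$ times a fixed effective Cartier divisor, which gives the bound $O(N)$ on $X$. Second, the function $\psi$ constructed there contradicts~\eqref{eq:minimal}.

Thus for $a=\ell(f)$ there is a slope $v$ with $\langle a,v\rangle=d_p(a)$. Lemma~\ref{lem:analytic}, with $u=(1,\ldots,1)$, gives an analytic disk $\phi$ from $p$ to $\omega$. The series $\phi^*f$ has the single dominant power $w^{\langle a,v\rangle}$. Hence $p(f)+Z_\phi(f)=\langle a,v\rangle=d_p(a)$.
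\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} H.~Blum and Y.~Liu, \emph{Valuative independence for Calabi--Yau varieties}, arXiv:2604.27890.

\bibitem{BFJ} S.~Boucksom, C.~Favre and M.~Jonsson, \emph{A refinement of Izumi's theorem}, in Valuation theory in interaction, Eur. Math. Soc., 2014, 55--81.

\bibitem{CCM} T.~O.~M.~Chan, Y.-J.~Choi and S.~Matsumura, \emph{An injectivity theorem on snc compact K\"ahler spaces: an application of the theory of harmonic integrals on log-canonical centers via adjoint ideal sheaves}, preprint, 2023.

\bibitem{CMMM} M.-W.~Cheung, T.~Magee, T.~Mandel and G.~Muller, \emph{Valuative independence and cluster theta reciprocity}, arXiv:2505.09585.

\bibitem{Deligne} P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{Fei} J.~Fei, \emph{Theta functions and intrinsic mirrors of Laurent phenomenon algebras}, arXiv:2611.32571.

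\bibitem{FZ} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem{Garland} H.~Garland, \emph{$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups}, Ann. of Math. \textbf{97} (1973), 375--423.

\bibitem{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018), 497--608.

\bibitem{KK} K.~Kaveh and A.~G.~Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. \textbf{176} (2012), 925--978.

\bibitem{KWY} S.~Keel, L.~White and T.~Y.~Yu, \emph{Log Calabi--Yau mirror symmetry and non-archimedean disks}, arXiv:2411.04067.

\bibitem{KY} S.~Keel and T.~Y.~Yu, \emph{The Frobenius structure theorem for affine log Calabi--Yau varieties containing a torus}, Ann. of Math. \textbf{198} (2023), 419--536; arXiv:1908.09861. Numbering as cited in~\cite{Fei}.

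\bibitem{Kollar} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem{KMS} A.~K\"uronya, C.~Maclean and T.~Szemberg, \emph{Functions on Okounkov bodies coming from geometric valuations}, with an appendix by S.~Boucksom, arXiv:1210.3523.

\bibitem{LP} T.~Lam and P.~Pylyavskyy, \emph{Laurent phenomenon algebras}, Camb. J. Math. \textbf{4} (2016), 121--162.

\bibitem{Mandel} T.~Mandel, \emph{Tropical theta functions and log Calabi--Yau surfaces}, Selecta Math. \textbf{22} (2016), 1289--1335.

\bibitem{OAI} OpenAI, \emph{Log abundance in characteristic zero}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Poletsky} E.~A.~Poletsky, \emph{Plurisubharmonic functions as solutions of variational problems}, Proc. Sympos. Pure Math. \textbf{52}, Part~1 (1991), 163--171.

\bibitem{Prekopa} A.~Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

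\bibitem{Speyer} D.~E.~Speyer, \emph{An infinitely generated upper cluster algebra}, arXiv:1305.6867.

\end{thebibliography}

\end{document}
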